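\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newenvironment{enumeratei}{\begin{enumerate}[label=\textup{\roman*.},leftmargin=2em,itemsep=1ex]}{\end{enumerate}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\tod}{\stackrel{\mathrm{(d)}}{\longrightarrow}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
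\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Linear 1--D LRFPP without regeneration]{Scaling limits for one-dimensional long-range first-passage percolation without regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the limit theorems of Chatterjee and Dey for first-passage percolation on $\dZ$ with edge times $|x-y|^\alpha\omega_{x,y}$, under their hypotheses.
The positive i.i.d.\ weights have lower-tail exponent $\theta$ and a finite moment of some positive order.
For $\alpha>1+3/\theta$, the passage time has a positive time constant, linear variance and Gaussian fluctuations.
We cut the line at deterministic points, bound the cost of a cut by a union bound, and sum a geometric series over dyadic scales.
The same estimate, combined with the Efron--Stein inequality, gives the stable limit for $1+2/\theta<\alpha<1+3/\theta$ under regular variation.
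A single further argument gives the functional limit in both regimes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Model}
Attach i.i.d.\ weights $\omega_e$, with distribution function $F$, to the edges of the complete graph on $\dZ$.
An edge $e=\{u,v\}$ has length $d_e:=|u-v|$ and time $t_e:=d_e^{\alpha}\omega_e$.
The cost $t(\pi)$ of a finite path $\pi$ is the sum of its edge times, and
\[
 T(x,y):=\inf_{\pi:x\to y}t(\pi),\qquad T_n:=T(0,n).
\]
Allowing only paths with all their vertices in $I$ defines $T_I(x,y)$.

\begin{ass}\label{ass:law}
There are $\theta,\zeta\in(0,\infty)$ such that
\[
 \pr(0<\omega<\infty)=1,\qquad \lim_{t\downarrow0}\frac{\log F(t)}{\log t}=\theta,\qquad \E(\omega^\zeta)<\infty.
\]
\end{ass}

In particular $F(t)>0$ for every $t>0$. Put
\[
 \beta:=\theta(\alpha-1)-1.
\]
The linear regime $\alpha>1+2/\theta$ is $\beta>1$, and the Gaussian regime $\alpha>1+3/\theta$ is $\beta>2$.

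\subsection{Main results}
The three theorems below are due to Chatterjee and Dey~\cite{CD26}. Our contribution is their proof, which relies on no result of that paper.
The first is their main theorem~\cite[Theorem~1.3]{CD26}.

\begin{thm}[Gaussian fluctuations]\label{thm:main}
Let Assumption~\ref{ass:law} hold and let $\alpha>1+3/\theta$. For some $\mu,\sigma^2\in(0,\infty)$,
\begin{gather*}
 T_n/n\to\mu\ \text{ a.s.\ and in }L^1,\qquad \E T_n/n\to\mu,\qquad \var(T_n)/n\to\sigma^2,\\
 (T_n-\mu n)/\sqrt n\tod \mathrm N(0,\sigma^2).
\end{gather*}
\end{thm}

The time constant $\mu\in(0,\infty)$ exists whenever $\beta>1$ (Proposition~\ref{prop:lln}). For $\beta\in(1,2)$, the fluctuation result needs more information about $F$.

\begin{ass}[Regular variation at zero]\label{ass:rv}
For every $s>0$, $F(st)/F(t)\to s^\theta$ as $t\downarrow0$.
\end{ass}

Set
\[
 \rho(x):=\sum_{d\ge1}F\big((\mu d-x)_+d^{-\alpha}\big),\qquad x>0,
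\]
and choose $a_n$ with $n\rho(a_n)\to1$. Lemma~\ref{lem:rho} shows that this is possible and that $a_n=n^{1/\beta+o(1)}$.

\begin{thm}[Stable fluctuations; {\cite[Theorem~1.7]{CD26}}]\label{thm:stable}
Let Assumptions~\ref{ass:law} and~\ref{ass:rv} hold and let $1+2/\theta<\alpha<1+3/\theta$.
Then $\E T_n-\mu n=o(a_n)$, and $(T_n-\mu n)/a_n$ converges in distribution to the totally left-skewed stable law with characteristic function
\begin{align}\label{eq:cf}
 s\mapsto\exp\Big\{-\Gamma(1-\beta)\cos(\pi\beta/2)\,|s|^\beta\big(1+i\sgn(s)\tan(\pi\beta/2)\big)\Big\}.
\end{align}
\end{thm}

\begin{thm}[Functional limits; {\cite[Corollary~1.4 and Theorem~1.8]{CD26}}]\label{thm:functional}
Take $c_n:=\sqrt n$ in the setting of Theorem~\ref{thm:main} and $c_n:=a_n$ in that of Theorem~\ref{thm:stable}.
Let $X$ be the L\'evy process for which $X(1)$ has the limit law of that theorem. Then
\[
 \big((T_{\floor{nt}}-\mu nt)/c_n\big)_{t\ge0}\tod X
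\]
in $D[0,\infty)$, for the Skorokhod $J_1$ topology in the first case and the $M_1$ topology in the second.
\end{thm}

We do not reprove the results of~\cite{CD26} on hop counts and cut points, or its formulas for $\mu$ and $\sigma^2$ in terms of regeneration blocks.

\subsection{Heuristics: the cost of a cut}
As observed in~\cite{CD26}, an edge of length $d$ beats a route of linear cost with probability about $d^{-1-\beta}$, and about $d$ edges of that length pass over a given site.
Suppose that we force a path to stop at the site. Giving up such an edge costs about $d$, so the mean cost of the cut should be $\sum_d d^{1-\beta}$. This is finite when $\beta>2$.

The second moment of the cost can diverge. However, between blocks of length $m$ a cut never costs much more than $m$. For $2<\beta<3$ this leaves a second moment of order $m^{3-\beta}$, which is a power of $m$ smaller than the variance of a block. That margin is enough for a central limit theorem.

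\subsection{Main idea and contribution}
The proof in~\cite{CD26} constructs random hubs visited by all crossing geodesics, shows that they regenerate the environment, and estimates the lengths and rewards of the resulting blocks under a Palm measure.
We use deterministic blocks, whose restricted passage times are automatically independent. The argument has three parts.
\begin{enumeratei}
\item \emph{Almost additivity.} Proposition~\ref{prop:cut} compares $T$ with a sum of block passage times and bounds two moments of the error. It needs neither a large-deviation estimate nor the existence of geodesics.
\item \emph{Dyadic summation.} The errors made in merging neighboring blocks are independent within a scale and geometrically summable over scales. This gives the variance limit and the Gaussian limit together. Positivity of $\mu$ and of $\sigma^2$ each takes a few lines.
\item \emph{Linearization.} For $\beta<2$, we add to $T_n$ the savings $(\mu d_e-t_e)_+$ of the individual edges and show that the total has negligible fluctuations. Thus $T_n$ behaves like an explicit sum of independent variables, and no tail asymptotic for a passage time is needed.
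\end{enumeratei}

\subsection{Literature review}
The growth regimes of the model with exponential weights were found in~\cite{CD16}.
Regeneration was used for one-dimensional graphs of finite range by Ahlberg~\cite{Ahl15} and by Dey and Kim~\cite{DK26a}, and for the present model in~\cite{CD26}.
From~\cite{CD26} we take the test of a long edge against a route of short edges, the notion of saving, the computation of $\rho$, and the idea of obtaining $M_1$ convergence from monotone approximations within blocks.
Gaining moments from edge-disjoint routes goes back to Cox and Durrett~\cite{CD81} and is used on the line in~\cite{DK26a,CD26}.

Deterministic blocks are also an established tool. They give Gaussian limits for thin cylinders in the work of Sourav Chatterjee and Dey~\cite{CD13}, and for spread-out cycles in that of Dey and Kim~\cite{DK26b}.
The dyadic scheme of Section~\ref{sec:clt} follows the proof of the central limit theorem for almost additive cocycles by Mathieu and Sisto~\cite{MS20}. They assume that the additivity defect is bounded in $L^2$, whereas our bound grows with the scale, so we give the argument in full.
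P\'eneau~\cite{Pen26} derives stable limits for matrix products by comparing an almost additive process with an i.i.d.\ sum.
The device of applying the Efron--Stein inequality to a functional minus its linear approximation appears in del Barrio and Loubes~\cite{dBL19}.
Variance lower bounds from single-edge events are classical; see Newman and Piza~\cite{NP95}.

\subsection{Notation}
Spatial intervals are intervals of integers. For $I=[a,b]$ we write
\[
 |I|:=b-a,\qquad R_I:=T_I(a,b),\qquad R_m:=R_{[0,m]}.
\]
Intervals with at most one common vertex have no common edge, so their passage times $R_I$ are independent.
We write $\overline W:=W-\E W$, $\sd(W):=\norm{\overline W}_2$ and $\E(W;A):=\E(W\mathbf 1_A)$.
The constant $C$ may vary between occurrences. It depends only on $\alpha$, $F$ and the parameters fixed in Section~\ref{sec:cut}.

\subsection{Organization}
Section~\ref{sec:cut} proves almost additivity and the law of large numbers.
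Section~\ref{sec:clt} completes the proof of Theorem~\ref{thm:main}, which uses nothing beyond these two sections.
Theorems~\ref{thm:stable} and~\ref{thm:functional} are proved in Sections~\ref{sec:stable} and~\ref{sec:functional}.

\section{Almost additivity}\label{sec:cut}

In this section Assumption~\ref{ass:law} holds and $\beta>1$. Fix $\kappa>0$ and a positive function $p$ such that
\begin{align}\label{eq:p}
 F(sd^{1-\alpha})\le C(1+s)^\kappa p(d)\quad(s>0,\ d\ge1),\qquad \sum_{d\ge1}d\,p(d)<\infty.
\end{align}
For any $\gamma\in(1,\beta)$ we may take $p(d)=d^{-1-\gamma}$ and $\kappa=(1+\gamma)/(\alpha-1)$. Indeed, this $\kappa$ is less than $\theta$, so $F(t)\le Ct^\kappa$ for all $t>0$.
Define
\[
 h(m):=\sum_{d\ge1}d\,(d\wedge m)\,p(d).
\]
This function is non-decreasing, satisfies $h(2m)\le2h(m)$, and is $o(m)$ by dominated convergence.

\subsection{Detours and useful edges}
Put $r:=8+2\kappa$ and fix an integer $\ell\ge2$ with $\zeta\ell>r$. An edge is \emph{short} if its length is at most $\ell$, and \emph{long} otherwise. Let
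\[
 Y_x:=\max\big\{T_J(x,x+1):J\text{ an interval},\ |J|=\ell,\ x,x+1\in J\big\},\qquad D(u,v):=\sum_{u\le x<v}Y_x.
\]
These variables depend only on short edges. For $e=\{u,v\}$ with $u<v$, write $D_e:=D(u,v)$. Call $e$ \emph{useful} if it is short or if $t_e\le D_e$.

\begin{lem}[Detours]\label{lem:detour}
\begin{enumeratei}
\item If $|I|\ge\ell$, any $u\le v$ in $I$ are joined within $I$ by a path of short edges costing at most $D(u,v)$. Moreover $\norm{D(u,v)}_r\le C(v-u)$.
\item Let $e$ be an edge and let $W\ge0$ be a function of the weights. If $e$ is long, assume that $W$ does not depend on $\omega_e$. Then
\[
 \E(W;\,e\text{ is useful})\le C\norm W_2\,p(d_e).
\]
\end{enumeratei}
\end{lem}

\begin{proof}
(i) Each pair $x,x+1\in I$ lies in a subinterval of $I$ of length $\ell$, which gives the path.
An interval $J$ in the definition of $Y_x$ contains $\ell$ edge-disjoint paths from $x$ to $x+1$: the direct edge, and a two-step path through each of the other $\ell-1$ vertices.
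By Markov's inequality, each of them costs more than $t$ with probability at most $Ct^{-\zeta}$.
Hence $\pr(Y_x>t)\le Ct^{-\zeta\ell}$ and $\norm{Y_x}_r\le C$. Now apply Minkowski's inequality.

(ii) For short edges there is nothing to prove, since $p(1),\dots,p(\ell)>0$.
Given all other weights, a long edge of length $d$ is useful with probability
\[
 F(D_ed^{-\alpha})\le C(1+D_e/d)^\kappa p(d).
\]
The claim follows from the Cauchy--Schwarz inequality and (i), because $2\kappa\le r$.
\end{proof}

An edge that is not useful can be replaced by a cheaper path of short edges. Therefore $T(x,y)$ is the infimum over paths made of useful edges.

\subsection{Cutting at deterministic points}
For $I=[a,b]$ with $|I|\ge\ell$, define
\[
 B_I:=\max_{\substack{\{u,v\}\text{ useful}\\ u\le a<v}}D(a,v\wedge b)\ +\max_{\substack{\{u,v\}\text{ useful}\\ u<b\le v}}D(u\vee a,b).
\]

\begin{prop}[Cost of a cut]\label{prop:cut}
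Let $\cP$ be a partition of $[x,y]$ into consecutive intervals of length at least $\ell$, with neighbors sharing an endpoint. Then
\begin{align}\label{eq:cut}
 T(x,y)\le R_{[x,y]}\le\sum_{I\in\cP}R_I\le T(x,y)+\sum_{I\in\cP}B_I.
\end{align}
Moreover, for $q\in\{1,2\}$ and $|I|=m\ge\ell$,
\begin{align}\label{eq:B}
 \E(B_I^q)\le C\sum_{d\ge1}d\,(d\wedge m)^q\,p(d).
\end{align}
In particular $\E B_I\le Ch(m)$.
\end{prop}

\begin{proof}
The first two inequalities in~\eqref{eq:cut} are immediate. For the third, take a path $\pi=(x_0,\dots,x_N)$ of useful edges from $x$ to $y$, and fix $I=[a,b]\in\cP$.
Let $j$ be the first index with $x_j\ge b$, and let $i$ be the last index before $j$ with $x_i\le a$.
If $j=i+1$, a useful edge spans $I$, so $R_I\le D(a,b)\le B_I$. In this case let $\pi_I$ be empty.
Otherwise $\pi_I:=(x_{i+1},\dots,x_{j-1})$ lies strictly between $a$ and $b$, and Lemma~\ref{lem:detour}.(i) gives
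\[
 R_I\le D(a,x_{i+1})+t(\pi_I)+D(x_{j-1},b)\le t(\pi_I)+B_I.
\]
The subpaths $\pi_I$ lie in disjoint sets, so $\sum_It(\pi_I)\le t(\pi)$. Sum over $I$ and take the infimum over $\pi$.

For~\eqref{eq:B}, bound the $q$-th power of each maximum by the sum of the $q$-th powers of its terms.
Exactly $d$ edges of length $d$ satisfy $u\le a<v$.
For each of them $(v\wedge b)-a\le d\wedge m$, so Lemma~\ref{lem:detour} yields
\[
 \E\big(D(a,v\wedge b)^q;\ \{u,v\}\text{ is useful}\big)\le C(d\wedge m)^qp(d).
\]
The second maximum is treated in the same way.
\end{proof}

For $\ell\le m\le n$, let $\cP_{n,m}$ be the partition of $[0,n]$ into $\floor{n/m}$ blocks of length $m$, except that the last block absorbs the remainder and has length in $[m,2m)$. Set
\[
 S_{n,m}:=\sum_{I\in\cP_{n,m}}R_I.
\]

\subsection{Law of large numbers}

\begin{prop}[Time constant]\label{prop:lln}
There is $\mu\in(0,\infty)$ such that $T_n/n\to\mu$ a.s.\ and in $L^1$. For all $m\ge\ell$,
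\begin{align}\label{eq:mean}
 \mu m\le\E T_m\le\E R_m\le\mu m+Ch(m).
\end{align}
\end{prop}

\begin{proof}
The family $T(x,y)$ is non-negative and subadditive, the environment is stationary and ergodic, and $\E T_1\le\E Y_0<\infty$.
By Kingman's theorem~\cite{Kin68}, $T_n/n$ converges a.s.\ and in $L^1$ to $\mu:=\inf_n\E T_n/n$.
Proposition~\ref{prop:cut} gives $k\E R_m\le\E T_{km}+Ckh(m)$. Dividing by $k$ and letting $k\to\infty$ proves~\eqref{eq:mean}.

To see that $\mu>0$, let $\eta_x$ be the infimum of $t_e/d_e$ over the edges $e=\{u,v\}$ with $u\le x<v$.
Every edge satisfies $t_{\{u,v\}}\ge\sum_{u\le x<v}\eta_x$, so $T_n\ge\eta_0+\dots+\eta_{n-1}$ and $\mu\ge\E\eta_0$.
By~\eqref{eq:p} and dominated convergence,
\[
 \pr(\eta_0<s)\le\sum_{d\ge1}d\,F(sd^{1-\alpha})\to0\qquad\text{as }s\downarrow0.
\]
Thus $\eta_0>0$ a.s.
\end{proof}

\section{Gaussian fluctuations: proof of Theorem~\ref{thm:main}}\label{sec:clt}

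Now let $\beta>2$. Fix $\delta\in(0,1)$ with $2+\delta<\beta$, and use $p(d)=d^{-3-\delta}$ in~\eqref{eq:p}.
Then $h$ is bounded, and~\eqref{eq:B} and~\eqref{eq:mean} give a constant $C_0$ such that, for $|I|=m\ge\ell$,
\begin{align}\label{eq:gauss}
 \E(B_I^2)\le Cm^{1-\delta},\qquad \mu m\le\E T_m\le\E R_m\le\mu m+C_0.
\end{align}

\begin{lem}[Block approximation]\label{lem:dyadic}
For $\ell\le m\le n$, we have $\sd(T_n-S_{n,m})\le C\sqrt n\,m^{-\delta/2}$.
\end{lem}

\begin{proof}
If $2m\le n$, each block $J\in\cP_{n,2m}$ is a union of at most three blocks $I\in\cP_{n,m}$, and
\[
 S_{n,m}-S_{n,2m}=\sum_{J\in\cP_{n,2m}}\Big(\sum_{I\subset J}R_I-R_J\Big).
\]
The term indexed by $J$ depends only on edges inside $J$, so the terms are independent.
By~\eqref{eq:cut} it lies between $0$ and $\sum_{I\subset J}B_I$. There are at most $n/m$ terms, and hence
\[
 \var(S_{n,m}-S_{n,2m})\le C(n/m)\,m^{1-\delta}=Cnm^{-\delta}.
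\]
If instead $m\le n<2m$, then $S_{n,m}=R_n$, and $\var(S_{n,m}-T_n)\le\E(B_{[0,n]}^2)\le Cnm^{-\delta}$.
Add the standard deviations over the scales $m,2m,4m,\dots$ not exceeding $n$. The resulting series is geometric.
\end{proof}

\begin{lem}[Non-degeneracy]\label{lem:nondeg}
We have $\liminf_n\var(T_n)/n>0$.
\end{lem}

\begin{proof}
Choose an integer $L$ with $\mu L\ge2C_0+2$. For $\ell\le x\le n-L-\ell$, let $A_x:=\{t_{\{x,x+L\}}\le1\}$.
These $k=n-O(1)$ events are independent, with common probability $q:=F(L^{-\alpha})>0$.
On $A_x$ we have $T_n\le R_{[0,x]}+1+R_{[x+L,n]}$, and the right side is independent of $A_x$. By~\eqref{eq:gauss},
\[
 \E(T_n\mid A_x)\le\mu(n-L)+2C_0+1\le\E T_n-1.
\]
Thus $\cov(T_n,\mathbf 1_{A_x})\le-q$, and the Cauchy--Schwarz inequality gives
\[
 kq\le\Big|\cov\Big(T_n,\sum_x\mathbf 1_{A_x}\Big)\Big|\le\sd(T_n)\sqrt{kq}.
\]
Hence $\var(T_n)\ge kq$.
\end{proof}

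\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lln} gives the law of large numbers and the convergence of the mean.
Fix $m\ge\ell$ and put $\sigma_m^2:=\var(R_m)/m<\infty$.
The variable $S_{n,m}$ is the sum of $\floor{n/m}-1$ i.i.d.\ copies of $R_m$ and one further term, which is bounded in $L^2$ as $n\to\infty$. Therefore
\[
 \sd(S_{n,m})/\sqrt n\to\sigma_m,\qquad \overline{S_{n,m}}/\sqrt n\tod\mathrm N(0,\sigma_m^2).
\]
By Lemma~\ref{lem:dyadic},
\[
 \limsup_{n\to\infty}\big|\sd(T_n)/\sqrt n-\sigma_m\big|\le Cm^{-\delta/2}.
\]
Since $m$ is arbitrary, $\sd(T_n)/\sqrt n$ converges to a finite limit $\sigma$, and $\sigma_m\to\sigma$. Lemma~\ref{lem:nondeg} shows that $\sigma>0$.
For real $s$, Lemma~\ref{lem:dyadic} also gives
\[
 \limsup_{n\to\infty}\Big|\E e^{is\overline{T_n}/\sqrt n}-e^{-\sigma_m^2s^2/2}\Big|\le C|s|\,m^{-\delta/2}.
\]
Letting $m\to\infty$ shows that $\overline{T_n}/\sqrt n\tod\mathrm N(0,\sigma^2)$.
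Finally, $\E T_n-\mu n$ is bounded by~\eqref{eq:gauss}, so we may center at $\mu n$.
\end{proof}

\section{Stable fluctuations: proof of Theorem~\ref{thm:stable}}\label{sec:stable}

Here $\beta\in(1,2)$ and Assumption~\ref{ass:rv} holds.
The ratio $F(2t)/F(t)$ is then bounded on $(0,\infty)$, say by $2^\kappa$. Hence~\eqref{eq:p} holds with $p(x):=F(x^{1-\alpha})$, which is regularly varying with index $-1-\beta$.
Karamata's theorem~\cite[Propositions~1.5.8 and~1.5.10]{BGT87} gives
\begin{align}\label{eq:karamata}
 \sum_{d>x}p(d)\sim\frac{xp(x)}\beta,\qquad h(x)\sim\Big(\frac1{2-\beta}+\frac1{\beta-1}\Big)x^3p(x).
\end{align}
In particular $h$ is regularly varying with index $2-\beta>0$.

\subsection{The tail function}

\begin{lem}\label{lem:rho}
As $x\to\infty$, $\rho(x)\sim\mu^{\theta\alpha-1}\mathrm B(\theta+1,\beta)\,xp(x)$, where $\mathrm B$ is the Beta function.
\end{lem}

\begin{proof}
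Write $\rho(x)=\sum_dF(x^{1-\alpha}g(d/x))$, where $g(s):=(\mu s-1)_+s^{-\alpha}$ is bounded and continuous.
By monotonicity, the convergence $F(yx^{1-\alpha})/p(x)\to y^\theta$ is uniform for bounded $y\ge0$.
So the sum over $d\le Ax$, divided by $xp(x)$, tends to $\int_0^Ag^\theta$.
The remaining terms total at most $C\sum_{d>Ax}p(d)$, which is at most $CA^{-\beta}xp(x)$ for large $x$.
Let $A\to\infty$. The substitution $s=1/(\mu w)$ turns $\int_0^\infty g^\theta$ into $\mu^{\theta\alpha-1}\int_0^1(1-w)^\theta w^{\beta-1}\,dw$.
\end{proof}

Thus $\rho$ is regularly varying with index $-\beta$, and $a_n=n^{1/\beta+o(1)}$.
By~\eqref{eq:karamata}, there is $c\in(0,\infty)$ such that, for every fixed $K\ge1$ and $m=\lceil Ka_n\rceil$,
\begin{align}\label{eq:scales}
 nh(m)\sim cK^{2-\beta}a_n^2,\qquad nh(m)/m\sim cK^{1-\beta}a_n.
\end{align}

\subsection{Adding back the savings}
Let $\varsigma_e:=(\mu d_e-t_e)_+$ and $V_I:=\sum_{e\subset I}\varsigma_e$.

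\begin{lem}[Compensated passage time]\label{lem:ES}
For $I=[0,m]$, we have $\var(R_I+V_I)=o(mh(m))$.
\end{lem}

\begin{proof}
Let $Q:=R_I+V_I$. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} states that
\[
 \var(Q)\le\sum_{e\subset I}\E\big((Q-Q^e)^2\big)
\]
whenever each $Q^e$ is a square-integrable function of the weights other than $\omega_e$.
Fix $e=\{u,v\}\subset I$ with $d=v-u>0$.
Let $R^0$ and $R^\infty$ be the values of $R_I$ when $t_e$ is reset to $0$ and to $\infty$, so that $R_I=\min(R^\infty,R^0+t_e)$.

\step{Short edges.}
Take $Q^e:=R^0+V_I-\varsigma_e$. Replacing $e$ by a detour shows that $0\le Q-Q^e\le D_e+\mu\ell$. So the short edges contribute $O(m)$ in total.

\step{Long edges.}
Take $Q^e:=R^\infty+V_I-\varsigma_e$, and put $G_e:=R^\infty-R^0$.
This variable does not depend on $\omega_e$, and a detour shows that $0\le G_e\le D_e$. We have
\[
 Q-Q^e=(\mu d-t_e)_+-(G_e-t_e)_+.
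\]
This difference is at most $|G_e-\mu d|$ in absolute value, and it vanishes unless $e$ is useful or $t_e\le\mu d$.
Lemma~\ref{lem:detour}.(ii) and~\eqref{eq:p} therefore give
\begin{align}\label{eq:influence}
 \E\big((Q-Q^e)^2\big)\le C\norm{G_e-\mu d}_4^2\,p(d).
\end{align}

\step{Estimate of $G_e$.}
We have $R^\infty\ge T_m$ and $R^0\le T_I(0,u)+T_I(v,m)$. Also, $e$ can be bypassed by a path from $u$ to $v-1$ inside $[u,v-1]$, followed by a detour to $v$. Hence
\begin{align}\label{eq:sandwich}
 T_m-T_I(0,u)-T_I(v,m)\le G_e\le R_{[u,v-1]}+Y_{v-1}.
\end{align}
If $[x,y]\subset I$ and $y-x\ge\ell$, then
\[
 T(x,y)\le T_I(x,y)\le R_{[x,y]}\le T(x,y)+B_{[x,y]}.
\]
Since $h(m)=o(m)$ and $\max_{k\le m}\norm{T_k-\mu k}_1=o(m)$, these quantities all equal $\mu(y-x)+o(m)$ in $L^1$, uniformly in $x,y$.
If $0\le y-x<\ell$, then $\E T_I(x,y)\le C$.
So both sides of~\eqref{eq:sandwich} equal $\mu d+o(m)$ in $L^1$, uniformly in $e$, and the same is true of $G_e$.
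As $\norm{G_e-\mu d}_8\le Cd\le Cm$, H\"older's inequality gives $\max_e\norm{G_e-\mu d}_4=o(m)$.

\step{Conclusion.}
For any $\eps>0$ and all large $m$, we now have $\norm{G_e-\mu d}_4\le C(d\wedge\eps m)$ for all long $e\subset I$.
There are at most $m$ edges of each length, so~\eqref{eq:influence} yields
\[
 \var(Q)\le Cm+Cm\sum_{d\ge1}(d\wedge\eps m)^2p(d)\le Cm+Cm\,h(\eps m).
\]
Since $h(m)\to\infty$ and $h(\eps m)\sim\eps^{2-\beta}h(m)$, letting $\eps\downarrow0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}
\begin{proof}
By~\eqref{eq:mean}, $0\le\E T_n-\mu n\le Ch(n)=n^{2-\beta+o(1)}$. This is $o(a_n)$ because $2-\beta<1/\beta$. It remains to find the limit of $\overline{T_n}/a_n$.

\step{Step 1: linearization.}
Let
\[
 \Xi_n:=\sum_{x=0}^{n-1}\sum_{d\ge1}\varsigma_{\{x,x+d\}}.
\]
By~\eqref{eq:p}, $\E\varsigma_e\le Cd_e\,p(d_e)$, so $\E\Xi_1<\infty$. Fix $K\ge1$, put $m:=\lceil Ka_n\rceil$, and write
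\[
 T_n+\Xi_n=(T_n-S_{n,m})+\sum_{I\in\cP_{n,m}}(R_I+V_I)+\Big(\Xi_n-\sum_{I\in\cP_{n,m}}V_I\Big).
\]
The first term has $L^1$ norm at most $Cnh(m)/m$, by Proposition~\ref{prop:cut}.
So does the third, because at most $d\wedge|I|$ edges of length $d$ have their left endpoint in $[a,b)$ and are not contained in $I=[a,b]$.
The middle term is a sum of independent variables, and its variance is $o(nh(m))$ by Lemma~\ref{lem:ES}.
Now~\eqref{eq:scales} gives $\limsup_n\norm{\overline{T_n}+\overline{\Xi_n}}_1/a_n\le CK^{1-\beta}$. Letting $K\to\infty$, we obtain
\begin{align}\label{eq:linear}
 \norm{\overline{T_n}+\overline{\Xi_n}}_1=o(a_n).
\end{align}

\step{Step 2: the independent sum.}
Fix $s\in\mathbb R$. Put $\phi_d:=\E\exp(-is\varsigma_{\{0,d\}}/a_n)$ and $f(y):=e^{-isy}-1+isy$. By independence,
\[
 \E e^{-is\overline{\Xi_n}/a_n}=e^{is\E\Xi_n/a_n}\prod_{d\ge1}\phi_d^{\,n}.
\]
Since $\sum_d|\phi_d-1|\le|s|\E\Xi_1/a_n$, replacing every $\phi_d$ by $e^{\phi_d-1}$ changes the product by at most $Cn\sum_d|\phi_d-1|^2=O(n/a_n^2)=o(1)$.
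After this replacement the right side is the exponential of
\[
 n\sum_{d\ge1}\E f(\varsigma_{\{0,d\}}/a_n)=\int_0^\infty f'(y)\,n\rho(a_ny)\,dy,
\]
where we used $\sum_d\pr(\varsigma_{\{0,d\}}\ge x)=\rho(x)$.
We have $n\rho(a_ny)\to y^{-\beta}$ and $f'(y)=O(y\wedge1)$.
Choose $\eps>0$ with $1<\beta\pm\eps<2$. Since $\rho$ is bounded, Potter's bounds~\cite[Theorem~1.5.6]{BGT87} give $n\rho(a_ny)\le C_\eps\max(y^{-\beta-\eps},y^{-\beta+\eps})$ for all $y>0$ and all large $n$.
By dominated convergence the integral tends to
\[
 -is\int_0^\infty(e^{-isy}-1)\,y^{-\beta}\,dy=-\Gamma(1-\beta)(is)^\beta,
\]
which is the exponent in~\eqref{eq:cf}. Together with~\eqref{eq:linear}, this proves the theorem.
\end{proof}

\section{Functional limits: proof of Theorem~\ref{thm:functional}}\label{sec:functional}

We treat the two regimes together. Put $Z_n(t):=(T_{\floor{nt}}-\mu nt)/c_n$.
Since $X$ has no fixed discontinuities, it suffices to prove convergence on the time interval $[0,A]$ for each $A\ge1$; see~\cite[Section~12.9]{Whi02}.

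\begin{lem}[Upward increments]\label{lem:up}
Let $m=m_n\ge\sqrt n$ be integers, and let
\[
 U_n:=\max\big\{T(x,y)-\mu(y-x):0\le x\le2An,\ x\le y\le x+m\big\}.
\]
Then $U_n/m\to0$ in probability.
\end{lem}

\begin{proof}
Given $\eps>0$, use~\eqref{eq:mean} to choose $L\ge\ell$ with $\E R_L\le(\mu+\eps)L$.
Travel from $x$ to $y$ through $k:=\floor{(y-x)/L}$ blocks $I_1,\dots,I_k$ of length $L$, followed by a detour. This gives
\[
 T(x,y)-\mu(y-x)\le\eps m+\sum_{i=1}^k\overline{R_{I_i}}+D(x+kL,y).
\]
The $\overline{R_{I_i}}$ are i.i.d., centered and in $L^8$, so the last two terms have eighth moment $O(m^4)$.
Markov's inequality and a union bound over $O(nm)$ pairs give $\pr(U_n>2\eps m)=O(nm^{-3})=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functional}]
\step{Step 1: the mesh.}
For fixed $K$ and $m=\lceil Kc_n\rceil$, we have $m/n\to0$, and $U_n/c_n\to0$ in probability.
Moreover $\limsup_n nh(m)/(mc_n)$ is at most $C/K$ in the Gaussian case and $CK^{1-\beta}$ in the stable case.
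Letting $K=K_n\to\infty$ slowly enough, we obtain $m=m_n$ with
\[
 m/n\to0,\qquad \frac{nh(m)}{mc_n}\to0,\qquad \eps_n:=\frac{U_n+\mu}{c_n}\to0\ \text{ in probability}.
\]
Put $\tau_i:=im/n$, and let $\widehat Z_n(t):=Z_n(\tau_i)$ for $t\in[\tau_i,\tau_{i+1})$.

\step{Step 2: convergence along the mesh.}
Define the random walk
\[
 W_n(t):=c_n^{-1}\sum_{1\le i\le nt/m}\big(R_{[(i-1)m,\,im]}-\mu m\big).
\]
By Proposition~\ref{prop:cut}, $\E\sup_{t\le t_0}|W_n(t)-\widehat Z_n(t)|\le Ct_0\,nh(m)/(mc_n)\to0$ for each $t_0$.
Theorem~\ref{thm:main} or~\ref{thm:stable}, applied at $m\floor{n/m}\sim n$, then gives $W_n(1)\tod X(1)$.

We now use a theorem of Skorokhod~\cite[Theorem~16.14]{Kal02}: if $w^n$ are random walks with i.i.d.\ steps, $k_n\to\infty$, and $w^n_{k_n}\tod X(1)$ for a L\'evy process $X$, then $(w^n_{\floor{k_nt}})_{t\ge0}\tod X$ in $J_1$.
Take $k_n=\floor{n/m}$. Since $k_n\sim n/m$, it follows that $W_n$, and hence $\widehat Z_n$, converges to $X$ in $(D[0,\infty),J_1)$.

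\step{Step 3: monotone approximation.}
Consider a cell $[\tau_i,\tau_{i+1}]$ with $\tau_i\le A$, and let $n$ be large.
The triangle inequality for $T$ gives $Z_n(t)-Z_n(s)\le\eps_n$ for $s\le t$ in the cell. Define
\[
 g_n(t):=\max\Big\{\inf_{\tau_i\le s\le t}Z_n(s),\ Z_n(\tau_i)\wedge Z_n(\tau_{i+1})\Big\},\qquad t\in[\tau_i,\tau_{i+1}).
\]
Then $|g_n-Z_n|\le\eps_n$ on $[0,A]$. Also, $g_n$ is c\`adl\`ag, agrees with $\widehat Z_n$ at the mesh points, and is monotone on each closed cell.

In the Gaussian case, $\sup_{[0,A]}|g_n-\widehat Z_n|$ is at most the largest jump of $\widehat Z_n$ on $[0,A+1]$. This tends to $0$ in probability because $X$ is continuous. Hence $Z_n\tod X$ in $J_1$.

For the stable case, recall that the $M_1$ distance is the infimum of the uniform distance between ordered parametrizations of the two completed graphs.
On a full cell, first run along the horizontal segment of $\widehat Z_n$ while $g_n$ waits. Then traverse the completed graph of $g_n$ and the vertical segment of $\widehat Z_n$ at equal heights, which is possible because $g_n$ is monotone.
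The two time coordinates differ by at most $m/n$.
On the last, incomplete cell, the heights differ by at most the jump of $\widehat Z_n$ at the right end of that cell.
This jump tends to $0$ in probability, since $X$ is a.s.\ continuous at $A$.
So the $M_1$ distance between $Z_n$ and $\widehat Z_n$ on $[0,A]$ tends to $0$ in probability. As $J_1$ convergence implies $M_1$ convergence, Step~2 completes the proof.
\end{proof}

\begin{thebibliography}{BGT87}
\bibitem[Ahl15]{Ahl15} D.~Ahlberg. Asymptotics of first-passage percolation on one-dimensional graphs. \emph{Adv. in Appl. Probab.} 47 (2015), 182--209.
\bibitem[BGT87]{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[CD81]{CD81} J.~T. Cox and R.~Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.} 9 (1981), 583--603.
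\bibitem[CD13]{CD13} Sourav Chatterjee and P.~S. Dey. Central limit theorem for first-passage percolation time across thin cylinders. \emph{Probab. Theory Related Fields} 156 (2013), 613--663.
\bibitem[CD16]{CD16} Shirshendu Chatterjee and P.~S. Dey. Multiple phase transitions in long-range first-passage percolation on square lattices. \emph{Comm. Pure Appl. Math.} 69 (2016), 203--256.
\bibitem[CD26]{CD26} Shirshendu Chatterjee and P.~S. Dey. Scaling limit and universality for one-dimensional long-range first-passage metric in the linear-growth regime. arXiv:2610.37180, 2026.
\bibitem[dBL19]{dBL19} E.~del Barrio and J.-M. Loubes. Central limit theorems for empirical transportation cost in general dimension. \emph{Ann. Probab.} 47 (2019), 926--951.
\bibitem[DK26a]{DK26a} P.~S. Dey and D.~Kim. First-passage percolation on spread-out line graphs: microscopic regime. arXiv:2607.28865, 2026.
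\bibitem[DK26b]{DK26b} P.~S. Dey and D.~Kim. Phase transition and fluctuation results for first-passage percolation on spread-out cycle graphs. arXiv:2609.00110, 2026.
\bibitem[Kal02]{Kal02} O.~Kallenberg. \emph{Foundations of Modern Probability}, second edition. Springer, 2002.
\bibitem[Kin68]{Kin68} J.~F.~C. Kingman. The ergodic theory of subadditive stochastic processes. \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.
\bibitem[MS20]{MS20} P.~Mathieu and A.~Sisto. Deviation inequalities for random walks. \emph{Duke Math. J.} 169 (2020), 961--1036.
\bibitem[NP95]{NP95} C.~M. Newman and M.~S.~T. Piza. Divergence of shape fluctuations in two dimensions. \emph{Ann. Probab.} 23 (1995), 977--1005.
\bibitem[P\'en26]{Pen26} A.~P\'eneau. Convergence to stable laws for products of random matrices. arXiv:2601.04863, 2026.
\bibitem[Whi02]{Whi02} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
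\end{thebibliography}
\end{document}
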